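# Partial match queries in random quadtrees: almost sure uniform asymptotics with a sharp error term in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rescaled cost of partial match queries in a random quadtree converges uniformly over all queries, almost surely and in every $L^p$. This holds in every dimension and for any number of specified coordinates. It follows from an expansion whose remainder we determine up to constant factors. In the plane, the uniform remainder has exact order $n^{\sqrt2-1}$, while at a fixed query the remainder is smaller and satisfies a central limit theorem.

## 1. Introduction

Insert independent uniform points of $[0,1]^d$ successively into a quadtree. Each point splits the box in which it falls into $2^d$ boxes. Fix $1\le m<d$ and put $r=d-m$. For $x\in[0,1]^m$, the cost $C_n(x)$ is the number of points among the first $n$ whose box meets $\{x\}\times[0,1]^r$. Sides of boxes are intervals $[a,b)$, closed if $b=1$. We write $\|\cdot\|$ for the supremum norm, and
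$$w(y)=y(1-y),\qquad W(x)=\prod_{i\le m}w(x_i),\qquad W_i(x)=\prod_{j\le m,\ j\ne i}w(x_j).$$
For $0\le j\le m$ let
$$\varphi_j(\lambda)=\frac{2^{d-j}}{(\lambda+1)^{r+j}(\lambda+2)^{m-j}},\qquad \varphi=\varphi_0 .$$
Define $0<\alpha<\beta<1$ by $\varphi(\beta)=\varphi_1(\alpha)=1$. For $d=2$, $\beta=(\sqrt{17}-3)/2$ and $\alpha=\sqrt2-1$.

### Previous results

The mean cost of a uniformly random query is of order $n^\beta$ [8]. Chern and Hwang [4] found the constant in all dimensions. For $d=2$ the following is known.

- Curien and Joseph [6] proved $\mathbb EC_n(x)\sim Kw(x)^{\beta/2}n^\beta$ with an explicit $K$. On the boundary, $\mathbb EC_n(0)=\Theta(n^{\sqrt2-1})$ [6, 8].
- Broutin, Neininger and Sulzbach [1, 2] proved that $n^{-\beta}C_n$ converges in distribution to a continuous process $KZ$. They also obtained a uniform error $O(n^{\beta-\varepsilon})$ for the mean, for some $\varepsilon>0$.
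- Curien [5] proved almost sure convergence at each fixed $x$, and uniform convergence in probability.
- Broutin and Sulzbach [3] extended uniform convergence in probability, with all moments, to range queries.

Almost sure uniform convergence is conjectured in [1] and posed as an open question in [5].

For $d\ge3$, the analogues of the results of [2] are recorded as unknown in [3]. Duch, Lau and Martínez [7] derived the leading term of $\mathbb EC_n(x)$ in all dimensions, assuming that $n^{-\beta}\mathbb EC_n(x)$ converges. I know of no later resolution of these questions.

### New results

Let $\Lambda=\{\lambda\in\mathbb C:\varphi(\lambda)=1,\ \Re\lambda\ge\alpha\}$. Put
$$I(\lambda)=\int_0^1w^{\lambda/2}=\frac{\Gamma(\lambda/2+1)^2}{\Gamma(\lambda+2)},\qquad 
\rho(\lambda)=\frac{2^m}{\Gamma(\lambda+2)^r\,\Gamma(\lambda+3)^m}\prod_{\mu}\frac{\Gamma(\lambda+1-\mu)}{\Gamma(1-\mu)},$$
where $\mu$ runs over the $d$ roots of $\varphi=1$, with multiplicity. For $\lambda\in\Lambda$ define the nonzero constants
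$$K_\lambda=\frac{\Gamma(-\lambda)\rho(\lambda)}{\varphi'(\lambda)I(\lambda)^m}.$$

**Theorem 1.** *Let $1\le m<d$. There are continuous random fields $Z_\lambda$ on $[0,1]^m$, for $\lambda\in\Lambda$, with $\mathbb EZ_\lambda=W^{\lambda/2}$ and all moments of $\|Z_\lambda\|$ finite, such that*
$$\mathcal E_n=\Big\|C_n-\sum_{\lambda\in\Lambda}K_\lambda n^\lambda Z_\lambda\Big\|$$
*satisfies*
$$\sup_{n\ge1}\frac{\mathcal E_n}{n^{\alpha}}\in L^p\quad\text{for all }p<\infty,\qquad\qquad \liminf_{n\to\infty}\frac{\mathcal E_n}{n^{\alpha}}>0\quad\text{a.s.}$$
*Every $\lambda\in\Lambda\setminus\{\beta\}$ has $\Re\lambda<\beta$, and $\Lambda=\{\beta\}$ whenever $d\le68$.*

This has three consequences.

1. In every dimension, $\|n^{-\beta}C_n-K_\beta Z_\beta\|\to0$ almost surely and in every $L^p$. In particular, the rescaled cost of the worst query converges in the same senses.
2. In the plane, where $K_\beta=K$ and $Z_\beta=Z$, we have $\|C_n-Kn^\beta Z\|=\Theta(n^{\sqrt2-1})$ almost surely and in every $L^p$.
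3. Uniformly in $x$, $\ \mathbb EC_n(x)=\sum_{\lambda\in\Lambda}K_\lambda n^\lambda W(x)^{\lambda/2}+O(n^\alpha)$. This proves the convergence assumed in [7].

**Theorem 2.** *Let $d=2$. There is a constant $\sigma\in(0,\infty)$ such that, for each $x\in(0,1)$,*
$$\frac{C_n(x)-Kn^\beta Z(x)}{\sqrt{n^\beta Z(x)}}\xrightarrow{\ d\ }\mathcal N(0,\sigma^2).$$
*The convergence holds jointly with $Z$, and the limit is independent of $Z$.*

The martingale defining $Z$ comes from [1, 2], and the planar eigenfunction $w^{\beta/2}$ from [6]. Conditioning on the top of the tree is used in [5]. Expansions over complex roots, with Gaussian corrections, are known for single-type fragmentations and branching processes [9, 10]. Here each box has a continuous type, the relative position of the query, and the boundary of the type space determines the error. The main new tool is a renewal theorem that captures this effect (Proposition 4).

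## 2. Preliminaries

We write $A\lesssim B$ if $A\le cB$, where $c$ does not depend on time, position or generation.

**The exponents.** We have $2\alpha>\beta$, because
$$\varphi_1(\beta/2)=\frac{2^r}{(1+\beta/2)^{r+1}(1+\beta/4)^{m-1}}>\frac{2^r}{(1+\beta)^r(1+\beta/2)^m}=1 .$$
If $\Re\lambda>0$ and $\lambda\notin\mathbb R$, then $|\varphi(\lambda)|<\varphi(\Re\lambda)$. Hence all roots of $\varphi=1$ other than $\beta$ have real part less than $\beta$. Roots in $\Lambda$ are simple, since $-\varphi'(\lambda)=\frac r{\lambda+1}+\frac m{\lambda+2}$ has positive real part there.

Suppose $\lambda\in\Lambda$ and $\Im\lambda>0$, and let $\theta_j=\arg(\lambda+j)$. Then $r\theta_1+m\theta_2\ge2\pi$. By $\cos\theta\le e^{-\theta^2/2}$ and Cauchy–Schwarz,
$$1=\varphi(\Re\lambda)\cos^r\theta_1\cos^m\theta_2\le\varphi(\alpha)e^{-2\pi^2/d}.$$
Since $\varphi(\alpha)=\frac{2\alpha+2}{\alpha+2}<\frac43$, this forces $d>68$. This proves the last sentence of Theorem 1.

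**Poissonization.** Let the points arrive at the jump times of a unit-rate Poisson process $N(t)$, and put $\widetilde C(t,x)=C_{N(t)}(x)$.

A node $u$ of the infinite $2^d$-ary tree has a box $B_u$ of volume $v_u$. Let $\mathbb T_k(x)$ be the set of the $2^{rk}$ nodes of depth $k$ whose boxes meet the query. We index them by their choices in the $r$ unspecified coordinates, so the index set is deterministic. For such a node, $x_u\in[0,1]^m$ is the relative position of the query in $B_u$.

Take the points arriving in $B_u$ after its creation, map $B_u$ affinely onto the unit cube, and multiply elapsed time by $v_u$. This gives a copy of the original process. A superscript $u$ denotes a quantity computed from this copy. The copies with $|u|=k$ are independent of each other and of $\mathcal F_k$, the $\sigma$-field generated by the locations and arrival times of the points of depth less than $k$.

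Define the positive operators
$$T\psi(t,x)=\mathbb E\sum_{u\in\mathbb T_1(x)}\psi(tv_u,x_u),\qquad \mathcal G=\sum_{k\ge0}T^k .$$
We have
$$\mathbb E\sum_{u\in\mathbb T_1(x)}v_u=\prod_{i\le m}\big(\tfrac12+w(x_i)\big)\le\tfrac34. \tag{1}$$
Thus $|\psi|\lesssim t$ implies $|T^k\psi|\lesssim(3/4)^kt$.

We also use the Marcinkiewicz–Zygmund inequality in the following form. For independent centred $\xi_j$ and $p\ge2$,
$$\Big\|\sum\xi_j\Big\|_p\le c_p\Big(\sum\|\xi_j\|_p^2\Big)^{1/2}. \tag{2}$$

## 3. One specified coordinate

Split $[0,1]$ at a uniform point $U$. Let $L$ be the length of the piece containing $y$, and $X$ the relative position of $y$ in that piece. For $\Re\lambda>0$, define $A_\lambda\phi(y)=\mathbb E[L^\lambda\phi(X)]$. This operator preserves $C[0,1]$. For $0<y<1$,
$$A_\lambda\phi(y)=y^{\lambda+1}\int_y^1\frac{\phi(z)\,dz}{z^{\lambda+2}}+(1-y)^{\lambda+1}\int_0^y\frac{\phi(z)\,dz}{(1-z)^{\lambda+2}}, \tag{3}$$
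where the two terms correspond to $U>y$ and $U<y$. Independence of the coordinates gives, for $\phi\in C([0,1]^m)$,
$$T(t^\lambda\phi)=t^\lambda\Big(\frac2{\lambda+1}\Big)^rA_\lambda^{\otimes m}\phi. \tag{4}$$
Write $J\phi(y)=\int_0^y\phi$ and $\zeta=\mathbf 1_{\{U>y\}}-y$.

**Lemma 3.** *Let $a=\Re\lambda>0$ and $\phi\in C[0,1]$.*

*(i) $\int A_\lambda\phi=\frac2{\lambda+2}\int\phi$, and $A_\lambda w^{\lambda/2}=\frac2{\lambda+2}w^{\lambda/2}$.*

*(ii) If $a\le1$, then $A_{a+1}w\le w/(a+1)$.*

*(iii) If $\int\phi=0$, then $JA_\lambda\phi=A_{\lambda+1}J\phi$ and*
$$w(y)A_\lambda\phi(y)=(2y-1)J\phi(y)+(\lambda+2)\,\mathbb E[\zeta L^{\lambda+1}J\phi(X)]. \tag{5}$$

*(iv) If $\int\phi=0$ and $a<1$, then*
$$|A_\lambda^k\phi(y)|\lesssim(1+|\lambda|)\|\phi\|\min\Big\{(a+1)^{-k},\ \Big(\frac2{a+3}\Big)^kw(y)^{(a-1)/2}\Big\}.$$

*Proof.* (i) For fixed $U$, integration over $y$ gives $(U^{\lambda+1}+(1-U)^{\lambda+1})\int\phi$. This proves the first identity. The second follows from the fact that
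$$L^2w(X)/w(y)\ \text{ is uniform on }[0,1]\qquad(0<y<1). \tag{6}$$
Indeed, this ratio equals $(U-y)/(1-y)$ if $U>y$, and $(y-U)/y$ otherwise.

(ii) The event $U>y$ contributes
$$y\int_y^1u^{a-1}(u-y)\,du=(1-y)w(y)\int_0^1\big(y+(1-y)v\big)^{a-1}v\,dv\le\frac{(1-y)w(y)}{a+1},$$
because $y+(1-y)v\ge v$. By symmetry, $U<y$ contributes at most $yw(y)/(a+1)$.

(iii) Note that $J\phi(0)=J\phi(1)=0$. For fixed $U$, the function $y\mapsto L^{\lambda+1}J\phi(X)$ is therefore continuous, vanishes at $0$, and has derivative $L^\lambda\phi(X)$ for $y\ne U$. This proves the first identity. Integrating both terms of (3) by parts and multiplying by $w(y)$ gives (5).

(iv) We have $|J\phi|\le2\|\phi\|w$. For $k\ge1$, applying (iii) to $A_\lambda^{k-1}\phi$ gives
$$w|A_\lambda^k\phi|\le2\|\phi\|\big(A_{a+1}^{k-1}w+|\lambda+2|A_{a+1}^kw\big).$$
By (ii), $A_{a+1}^kw\le(a+1)^{-k}w$. By (i) and $w\le w^{(a+1)/2}$, also $A_{a+1}^kw\le(\frac2{a+3})^kw^{(a+1)/2}$. Divide by $w$, and use continuity at the endpoints. ∎

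Let $\Pi_\lambda\phi=w^{\lambda/2}I(\lambda)^{-1}\int\phi$. Then $A_\lambda\Pi_\lambda=\frac2{\lambda+2}\Pi_\lambda$, and $(1-\Pi_\lambda)\phi$ has integral zero. By Stirling's formula, $1/I(\lambda)$ and $\|\Pi_\lambda\|$ grow at most polynomially in the strip $0<\Re\lambda<1$.

## 4. A renewal theorem with a boundary term

Call a function $g$ on $(0,\infty)\times[0,1]^m$ *admissible* if, for every $j\ge0$, the function $(t\partial_t)^jg$ is continuous and bounded in modulus by $c_j\min(t,1)$. Its Mellin transform
$$\hat g(\lambda,x)=\int_0^\infty g(t,x)t^{-\lambda-1}dt$$
is analytic in $0<\Re\lambda<1$. By integration by parts, it decays faster than any power of $|\lambda|$ on closed substrips, uniformly in $x$. This justifies the contour shifts and interchanges in this section. Put
$$K_\lambda(g)=\frac{\int\hat g(\lambda,x)\,dx}{-\varphi'(\lambda)I(\lambda)^m}.$$

From now on, fix $a\in(0,\alpha)$ such that:

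- no root of $\varphi=1$ has real part in $[a,\alpha)$;
- $\varphi(a)\frac{a+2}{a+3}<1$;
- $\varphi_2(a)<1$, if $m\ge2$.

Any $a$ close enough to $\alpha$ works, since $\frac2{\alpha+3}<\frac1{\alpha+1}$ and $\varphi_2(\alpha)<1$. For $d=2$ we take $a=1/4$, for which $\varphi(a)\frac{a+2}{a+3}=\frac{64}{65}$.

**Proposition 4.** *If $g$ is admissible, then for all $t>0$ and all $x$,*
$$\Big|\mathcal Gg(t,x)-\sum_{\lambda\in\Lambda}K_\lambda(g)t^\lambda W(x)^{\lambda/2}\Big|\lesssim t^a+\sum_{i=1}^m\min\big\{t^\alpha W_i(x)^{\alpha/2},\ t^aw(x_i)^{(a-1)/2}\big\}. \tag{7}$$

*Proof.* For $S\subseteq\{1,\dots,m\}$, obtain $\hat g_S$ from $\hat g$ by applying $1-\Pi_\lambda$ in the coordinates in $S$ and $\Pi_\lambda$ in the others. Put
$$g_S=\frac1{2\pi \mathrm i}\int t^\lambda\hat g_S\,d\lambda,$$
along any vertical line in the strip. Then $g=\sum_Sg_S$, and $T^kg_S$ is computed by applying (4) under the integral.

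*Case $S=\varnothing$.* On a line $\Re\lambda\in(\beta,1)$, summing the geometric series gives
$$\mathcal Gg_\varnothing(t,x)=\frac1{2\pi \mathrm i}\int\frac{t^\lambda W(x)^{\lambda/2}\int\hat g(\lambda,z)\,dz}{I(\lambda)^m(1-\varphi(\lambda))}\,d\lambda .$$
Move the line to $\Re\lambda=a$. The residues give the sum over $\Lambda$ in (7), and the remaining integral is $O(t^a)$.

*Case $|S|\ge2$.* On $\Re\lambda=a$, use the first bound of Lemma 3(iv) in each coordinate of $S$. This gives $|T^kg_S|\lesssim t^a\varphi_{|S|}(a)^k\le t^a\varphi_2(a)^k$, which sums to $O(t^a)$.

*Case $S=\{i\}$.* Here $\hat g_S=W_i(x)^{\lambda/2}\phi_\lambda(x_i)$, where $\int\phi_\lambda=0$ and $\|\phi_\lambda\|$ decays rapidly. Put
$$s=t\sqrt{W_i(x)},\qquad y=x_i,\qquad \nu(\lambda)=\Big(\frac2{\lambda+1}\Big)^r\Big(\frac2{\lambda+2}\Big)^{m-1}.$$
Then $T^kg_S(t,x)$ equals
$$\gamma_k(s,y)=\frac1{2\pi \mathrm i}\int s^\lambda\nu(\lambda)^kA_\lambda^k\phi_\lambda(y)\,d\lambda .$$
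The second bound of Lemma 3(iv), on $\Re\lambda=a$, gives $\sum_k|\gamma_k|\lesssim s^aw(y)^{(a-1)/2}$. It remains to prove
$$\sum_k|\gamma_k(s,y)|\lesssim s^\alpha. \tag{8}$$
This is a critical estimate: $\nu(\alpha)=\alpha+1$, so Lemma 3(iv) gives no decay in $k$. We use a supersolution instead.

Write $\nu(\lambda)=2^r\mathbb E\Theta^\lambda$. Here $\Theta$ is a product of $r$ uniform variables and $m-1$ square roots of uniform variables, all independent of each other and of $U$. Define
$$\mathcal T\psi(s,y)=2^r\mathbb E[L\,\psi(s\Theta L,X)],\qquad G_k=\frac1{2\pi \mathrm i}\int s^\lambda\nu(\lambda)^kJA_\lambda^k\phi_\lambda\,d\lambda .$$
Define $\widetilde G_k$ like $G_k$, with an extra factor $\lambda+2$ in the integrand. By Lemma 3(iii), $G_k=\mathcal T^kG_0$ and $\widetilde G_k=\mathcal T^k\widetilde G_0$. Integrating on $\Re\lambda=\alpha\pm\varepsilon$, for a small $\varepsilon>0$, gives
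$$|G_0|+|\widetilde G_0|\lesssim s^\alpha w(y)\theta(s),\qquad\theta(s)=\min(s^\varepsilon,s^{-\varepsilon}).$$

Let $\Phi(s)=\int_0^s\theta(z)\,dz/z$, which is increasing and bounded, and let $H(s,y)=s^\alpha w(y)\Phi(s)$. Using $\Phi(s\Theta L)\le\Phi(s\Theta)$, Lemma 3(ii) and $2^r\mathbb E\Theta^\alpha=\alpha+1$, we obtain
$$H-\mathcal TH\ge s^\alpha w(y)\frac{2^r}{\alpha+1}\,\mathbb E\big[\Theta^\alpha(\Phi(s)-\Phi(s\Theta))\big]\gtrsim s^\alpha w(y)\theta(s).$$
For the last step, restrict the expectation to $\Theta\le1/2$. Since $\mathcal T$ is positive, telescoping gives
$$\sum_k\big(|G_k|+|\widetilde G_k|\big)\lesssim H\lesssim s^\alpha w(y).$$
By (5),
$$w(y)\gamma_{k+1}(s,y)=2^r\,\mathbb E\big[(2y-1)G_k(s\Theta,y)+\zeta L\,\widetilde G_k(s\Theta L,X)\big].$$
Hence $w\sum_k|\gamma_{k+1}|\lesssim s^\alpha(w+A_{\alpha+1}w)\lesssim s^\alpha w$. Also $|\gamma_0|\lesssim s^\alpha$. This proves (8) for $0<y<1$. Continuity of the partial sums extends it to the endpoints. ∎

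## 5. The mean

Let $f(t,x)=\mathbb E\widetilde C(t,x)$ and $g=1-\partial_tf$. Conditioning on the first point gives $f(t,x)=\int_0^te^{-s}(1+Tf(t-s,x))\,ds$, that is,
$$\partial_tf+f=1+Tf. \tag{9}$$
So $f=g+Tf$. Since $0\le f\le t$, it follows that $f=\mathcal Gg$.

**Lemma 5.** *The function $g$ is admissible, and $K_\lambda(g)=K_\lambda$. Moreover, on the face $x_1=0$,*
$$f(t,x)\gtrsim \big(t^\alpha W_1(x)^{\alpha/2}-1\big)_+. \tag{10}$$

*Proof.* **Admissibility.** We have $\partial_tf=\mathbb E\,\pi_{N(t)}(x)$, where $\pi_n(x)=\mathbb E[C_{n+1}(x)-C_n(x)]$. Each $\pi_n$ is continuous, because $C_n$ is almost surely constant near any given $x$. Also $\pi_0=1$, and $0\le \pi_n\le3/4$ for $n\ge1$ by (1). Hence
$$\tfrac14(1-e^{-t})\le g\le1-e^{-t}. \tag{11}$$

The $j$-th derivative in $t$ of the Poisson$(t)$ weights is the $j$-fold convolution of their first derivative at $s=t/j$. That first derivative has $\ell^1$ norm $\mathbb E|N(s)/s-1|\le\min(2,s^{-1/2})$. Writing $f^{(i)}=\partial_t^if$, we get
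$$|f^{(j+1)}|\le\min\{2^j,(j/t)^{j/2}\}.$$
Fix $j\ge1$ and put $D_i=\sup_{t,x}t^j|f^{(i)}(t,x)|$, so that $D_{2j+1}<\infty$. Differentiating (9) gives
$$f^{(i)}(t,x)=-f^{(i+1)}(t,x)+\mathbb E\sum_{u\in\mathbb T_1(x)}v_u^if^{(i)}(tv_u,x_u)\qquad(i\ge1). \tag{12}$$
For $i\ge j+1$, multiply by $t^j$ and take the supremum over $x$ and over $t$ in a bounded interval. By (1) we obtain $D_i\le4D_{i+1}$. Hence $D_{j+1}<\infty$, and $|t^j\partial_t^jg|\le c_j\min(t^j,1)$. Together with (11), this proves admissibility.

**The constants.** The computation is of the hypergeometric type used in [4, 8]. Let $\bar f=\int f\,dx$ and $\bar g=\int g\,dx$. Then $\bar f$ is entire and $\bar f'(0)=1$. By (12) and Lemma 3(i),
$$\bar f^{(i+1)}(0)=(\varphi(i)-1)\bar f^{(i)}(0)\qquad(i\ge1).$$
Since $\prod_{i=1}^k(1-\varphi(i))=\rho(k)$,
$$\bar g(t)=-\sum_{k\ge1}\rho(k)\frac{(-t)^k}{k!}=-\frac1{2\pi \mathrm i}\int_{\Re\lambda=1/2}\Gamma(-\lambda)\rho(\lambda)t^\lambda\,d\lambda .$$
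The last equality follows by moving the contour to the right, as $\rho$ is analytic and polynomially bounded on $\Re\lambda\ge0$. Therefore $\int\hat g(\lambda,x)\,dx=-\Gamma(-\lambda)\rho(\lambda)$, and $K_\lambda(g)=K_\lambda$. In particular $K_\beta>0$, by (11).

**The lower bound.** If $x_1=0$, then $x_{u,1}=0$ for every $u\in\mathbb T_1(x)$, and the first side of $B_u$ has uniform length. Since $\varphi_1(\alpha)=1$, on this face
$$T(t^\alpha W_1^{\alpha/2})=t^\alpha W_1^{\alpha/2}. \tag{13}$$
Let $\psi=(t^\alpha W_1^{\alpha/2}-1)_+\le t$. By (13) and (11), $\psi-T\psi\le2^r\mathbf 1_{\{t\ge1\}}\lesssim g$ on the face. Applying $\mathcal G$ gives (10). ∎

Consequently the function
$$e(t,x)=f(t,x)-\sum_{\lambda\in\Lambda}K_\lambda t^\lambda W(x)^{\lambda/2}$$
obeys the bound (7). In particular, $|e(t,x)|\lesssim(1+t)^\alpha$.

## 6. The limit fields

Let $S_k^b(x)=\sum_{u\in\mathbb T_k(x)}v_u^b$, and put
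$$\eta_p=\Big(\frac2{1+p(2\alpha-\beta)}\Big)^{d/2}.$$
Note that $\eta_p\to0$ as $p\to\infty$.

**Lemma 6.** *For every $p\ge2$, $\ \sup_x\mathbb E[S_k^{2\alpha}(x)^{p/2}]\le c_p\eta_p^k$.*

*Proof.* For $0<b<1$, split the constant function using $\Pi_b$. Lemma 3 gives $A_b^k1\lesssim(\frac2{b+2})^k$, so $\mathbb ES_k^b(x)\lesssim\varphi(b)^k$. By monotonicity in $b$, it follows that $\sup_x\sum_k\mathbb ES_k^b(x)<\infty$ for all $b>\beta$.

We show by induction on the integer $p$ that $m_p(k,x)=\mathbb E[S_k^\beta(x)^p]$ is bounded. The case $p=1$ was just proved. For $p\ge2$, decompose at the root and expand the power. The mixed terms are bounded, by conditional independence and the induction hypothesis. Thus
$$m_p(k,x)\le c_p+\mathbb E\sum_{u\in\mathbb T_1(x)}v_u^{p\beta}m_p(k-1,x_u).$$
Iterating gives $m_p(k,x)\lesssim\sum_j\mathbb ES_j^{p\beta}(x)\lesssim1$.

Finally, $S_k^{2\alpha}\le S_k^\beta\max_{|u|=k}v_u^{2\alpha-\beta}$, and
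$$\mathbb E\sum_{|u|=k}v_u^q=\Big(\frac2{1+q}\Big)^{dk}. \tag{14}$$
Cauchy–Schwarz, with $q=p(2\alpha-\beta)$, finishes the proof. ∎

For $\lambda\in\Lambda$ and $1\le i\le m$ define
$$Z_{\lambda,k}(x)=\sum_{u\in\mathbb T_k(x)}v_u^\lambda W(x_u)^{\lambda/2},\qquad Y_{i,k}(x)=\sum_{u\in\mathbb T_k(x)}v_u^\alpha W_i(x_u)^{\alpha/2}.$$
The field $Y_{i,k}$ is defined only on the faces $x_i\in\{0,1\}$. Both sequences are $(\mathcal F_k)$-martingales, by Lemma 3(i), (13) and symmetry.

**Lemma 7.** *These martingales converge uniformly, almost surely and in every $L^p$, to continuous fields $Z_\lambda$ and $Y_i$. Moreover:*

*(i) $\sup_k\|Z_{\lambda,k}\|$ and $Y_*=\max_i\sup_k\|Y_{i,k}\|$ have all moments.*

*(ii) The modulus of continuity $\omega_\lambda$ of $Z_\lambda$ satisfies $\mathbb E\omega_\lambda(h)\lesssim h^\kappa$ for some $\kappa>0$.*

*(iii) For interior $x$, the variable $Z_\beta(x)/W(x)^{\beta/2}$ is almost surely positive, and its law is nondegenerate and does not depend on $x$. Also $Y_1(x^0)>0$ almost surely, where $x^0=(0,\frac12,\dots,\frac12)$.*

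*Proof.* Let $\Delta_k$ be the increment from $k$ to $k+1$ of one of the martingales. Given $\mathcal F_k$, $\Delta_k(x)$ is a sum of independent centred terms bounded by $(2^r+1)v_u^\alpha$. By (2) and Lemma 6, $\mathbb E|\Delta_k(x)|^p\le c_p\eta_p^k$.

Suppose the sides of $B_u$ have endpoints $a_j<b_j$. Its contribution to $Z_{\lambda,k}(x)$, for every $x$, is
$$\Big(\prod_{j>m}(b_j-a_j)^2\prod_{j\le m}(x_j-a_j)_+(b_j-x_j)_+\Big)^{\lambda/2}.$$
This is $\alpha/2$-Hölder with a deterministic constant. The same holds for the contributions to $Y_{i,k}$ on each face, where the $i$-th factor is replaced by $(b_i-a_i)^2$. So the martingales at step $k$, and $\Delta_k$, have Hölder constant $O(2^{dk})$.

Take a grid of mesh about $2^{-2(d+1)k/\alpha}$. It has $O(D^k)$ points, where $D=2^{2m(d+1)/\alpha}$. Then
$$\mathbb E\|\Delta_k\|^p\le c_p\big((D\eta_p)^k+2^{-kp}\big).$$
For all large $p$ this decays geometrically, which proves the convergence and (i). For (ii), use
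$$\omega_\lambda(h)\lesssim2^{dk}h^{\alpha/2}+\|Z_\lambda-Z_{\lambda,k}\|$$
with $k$ a small multiple of $\log(1/h)$.

Passing to the limit in the decomposition at the root gives
$$Z_\lambda(x)=\sum_{u\in\mathbb T_1(x)}v_u^\lambda Z_\lambda^u(x_u). \tag{15}$$
By (6), the weights $v_u\sqrt{W(x_u)/W(x)}$, $u\in\mathbb T_1(x)$, are positive, with a joint law that does not depend on the interior point $x$. By induction on $k$, the law of $Z_{\beta,k}(x)/W(x)^{\beta/2}$ does not depend on $x$ either. The limit has mean one. It is nondegenerate because $Z_{\beta,1}(x)$ is. By (15), its probability $q<1$ of vanishing satisfies $q=q^{2^r}$, so $q=0$. The same argument applies to $Y_1/W_1^{\alpha/2}$ in the relative interior of the face $x_1=0$. ∎

By Lemma 7(i) and (14), applied with large exponents, the variable
$$\Xi=1+\sum_{\lambda\in\Lambda}\|Z_\lambda\|+\sup_uv_u^\alpha Y_*^u$$
has all moments.

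## 7. Proof of Theorem 1

Put
$$R(t,x)=\widetilde C(t,x)-\sum_{\lambda\in\Lambda}K_\lambda t^\lambda Z_\lambda(x).$$
This is real, since conjugate roots give conjugate terms, and $\mathbb ER=e$.

**Step 1: decomposition.** If $\tau$ is the first arrival time, then
$$\widetilde C(t,x)=\mathbf 1_{\{\tau\le t\}}+\sum_{u\in\mathbb T_1(x)}\widetilde C^u\big((t-\tau)_+v_u,x_u\big).$$
Let $\chi(t,x)=\widetilde C(t,x)-\sum_{u\in\mathbb T_1(x)}\widetilde C^u(tv_u,x_u)$. Then
$$|\chi(t,x)|\le\mathbf 1_{\{\tau\le t\}}+\sum_{|u|=1}\big(N^u(tv_u)-N^u((t-\tau)_+v_u)\big).$$
Given $\mathcal F_1$, the last sum is Poisson with mean $\min(t,\tau)$. Hence $\sup_{t,x}\|\chi(t,x)\|_p<\infty$ for all $p$. By (15),
$$R(t,x)=\chi(t,x)+\sum_{u\in\mathbb T_1(x)}R^u(tv_u,x_u). \tag{16}$$
Iterating $k$ times gives
$$R(t,x)=Q_k+M_k+\sum_{u\in\mathbb T_k(x)}e(tv_u,x_u), \tag{17}$$
where
$$Q_k=\sum_{j<k}\sum_{u\in\mathbb T_j(x)}\chi^u(tv_u,x_u),\qquad M_k=\sum_{u\in\mathbb T_k(x)}(R^u-e)(tv_u,x_u).$$
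We have $\|Q_k\|_p\le c_p2^{rk}$.

**Step 2: pointwise moments.** Fix $p\ge2$ with $\eta_p<1$, and let
$$\mu_p(t)=\sup_{s\le t,\;x}(1+s)^{-\alpha}\|R(s,x)\|_p<\infty .$$
By (2), applied conditionally on $\mathcal F_k$, and Lemma 6,
$$\|M_k\|_p\le c_p\,\mu_p(t)\big(2^{rk/2}+t^\alpha\eta_p^{k/p}\big). \tag{18}$$
Choose $k$, and then $t_0$, so that the right side is at most $\frac12\mu_p(t)t^\alpha$ for $t\ge t_0$. Then (17) gives $\mu_p(t)\le\max\{\mu_p(t_0),\,c+\frac12\mu_p(t)\}$. So $\mu_p$ is bounded, and for every $p$,
$$\sup_x\|R(t,x)\|_p\le c_p(1+t)^\alpha. \tag{19}$$

For the rest of this section, $t$ is large, $\delta=\alpha-a$, and $k=k(t)$ is the largest integer with $2^{rk}\le t^{\delta/2}$. By (18),
$$\mathbb E|Q_k+M_k|^p\le c_p\big(t^{p\delta/2}+t^{p\alpha}\eta_p^k\big).$$
Here $k$ is of order $\log t$, and $\eta_p\to0$. Markov's inequality with large $p$ therefore gives
$$\sup_x\mathbb P\big(|Q_k+M_k|>\varepsilon t^\alpha\big)=O(t^{-q})\qquad\text{for all }\varepsilon,q>0. \tag{20}$$

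**Step 3: the boundary terms.** Call a pair $(u,i)$, with $u\in\mathbb T_k(x)$ and $i\le m$, *marginal* if $x_{u,i}$ is within $t^{-\delta}$ of $0$ or $1$. In (7), use the first entry of the minimum for marginal pairs and the second for all others. Since $2^{rk}t^{a+\delta/2}\le t^\alpha$,
$$\sum_{u\in\mathbb T_k(x)}|e(tv_u,x_u)|\lesssim t^\alpha\Big(1+\sum_{(u,i)\text{ marginal}}v_u^\alpha W_i(x_u)^{\alpha/2}\Big). \tag{21}$$

Call a node $u\in\bigcup_{j<k}\mathbb T_j(x)$ *close* if, in one of the first $m$ coordinates, the relative position of its splitting point is within $t^{-\delta}$ of that of the query. Let $n_t(x)$ be the number of close nodes.

Reveal the splits generation by generation. Each of the fewer than $2^{rk}$ nodes is close with conditional probability at most $2mt^{-\delta}$. Therefore
$$\mathbb P(n_t(x)\ge\ell)\le(2mt^{-\delta/2})^\ell. \tag{22}$$

Consider a marginal pair $(u,i)$, say with $x_{u,i}\le t^{-\delta}$; the other side is symmetric. Let $u'$ be the earliest ancestor of $u$, possibly $u$ itself, whose box has the same lower endpoint as $B_u$ in coordinate $i$. Either $u'$ is the root, or its parent was split at that endpoint. In the latter case the parent is close, since its box contains $B_u$. So there are at most $1+2^rn_t(x)$ possible nodes $u'$.

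Fix $u'$, $i$ and the side. The corresponding terms in (21) sum to at most
$$v_{u'}^\alpha\,Y^{u'}_{i,k-|u'|}(x')\le\Xi,$$
where $x'$ is $x_{u'}$ with its $i$-th coordinate replaced by $0$ or $1$, according to the side. Hence (21) is $\lesssim t^\alpha(1+n_t(x))\Xi$.

Combining this with (17), (20) and (22), we find that for every $q$ there is $c_q$ such that
$$\sup_x\mathbb P\big(|R(t,x)|>c_q\,\Xi\, t^\alpha\big)=O(t^{-q}). \tag{23}$$

**Step 4: all queries at once.** Take the grid $\{0,h,2h,\dots,1\}^m$ with $h=1/\lceil t^B\rceil$. Outside an event of probability $O(t^2h)$, in each coordinate the numbers $0$, $1$ and the coordinates of the first $N(t)$ points are more than $2h$ apart. Then every $x$ has a grid point $x'$ within sup-distance $h$ such that $\widetilde C(t,x')=\widetilde C(t,x)$.

By Lemma 7(ii), outside a further event of probability $O(th^\kappa)$, all these pairs satisfy $|R(t,x)-R(t,x')|\le1$. Choose $B$ large, and then apply (23), with a larger exponent, at the $O(t^{Bm})$ grid points. For every $q$ we obtain a constant $c_q'$ with
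$$\mathbb P\big(\|R(t,\cdot)\|>c_q'\,\Xi\, t^\alpha\big)=O(t^{-q}). \tag{24}$$

**Step 5: the upper bound.** Let $t_\pm=n\pm n^{1-\beta/2}$. Since $\beta<1$, the Chernoff bound gives $N(t_-)\le n\le N(t_+)$ outside an event of probability $O(n^{-q})$, for every $q$. When these inequalities hold, $\widetilde C(t_-,\cdot)\le C_n\le\widetilde C(t_+,\cdot)$. Also $|t_\pm^\lambda-n^\lambda|\lesssim n^{\beta/2}\le n^\alpha$ for $\lambda\in\Lambda$.

By (24), $\mathcal E_n\le c_q''\,\Xi\, n^\alpha$ outside an event $\mathcal B_n$ of probability $O(n^{-q})$. We always have $\mathcal E_n\lesssim n\Xi$. Hence
$$\sup_nn^{-\alpha}\mathcal E_n\lesssim\Xi\Big(c_q''+\sum_nn\mathbf 1_{\mathcal B_n}\Big).$$
For $q>4p$ both factors are in $L^{2p}$, so their product is in $L^p$.

**Step 6: the lower bound.** On the face $x_1=0$ every $Z_\lambda$ vanishes, so $R=\widetilde C$ and $e=f$ there. By (17) and (10), for some $c>0$,
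$$\widetilde C(t,x^0)\ge c\,t^\alpha Y_{1,k}(x^0)-c\,2^{rk}-|Q_k+M_k|.$$
Take $t=t_-$. By (20), the bound on $\mathbb P(N(t_-)>n)$, and the Borel–Cantelli lemma, almost surely
$$\liminf_n n^{-\alpha}\mathcal E_n\ge\liminf_n n^{-\alpha}C_n(x^0)\ge c\,Y_1(x^0)>0 .$$
This proves Theorem 1. ∎

## 8. Proof of Theorem 2

Now $d=2$ and $x\in(0,1)$. We use the numerical facts $\alpha<\frac12<0.55<\beta<0.6$. By (7) with $a=1/4$,
$$|e(t,x)|\lesssim t^{1/4}w(x)^{-3/8}. \tag{25}$$

**Step 1: weighted estimates.** Fix $b\in[\frac12,1]$ and $z\in[\frac34,1)$. By (3), the function $w^zA_bw^{-z}$ is continuous on $(0,1)$ and tends to $1/(b+z+1)$ at both endpoints. Since $\frac2{(b+1)(b+z+1)}\le\frac{16}{27}<\frac23$,
$$T(t^bw^{-z})\le\tfrac23t^bw^{-z}+c\,t^b. \tag{26}$$
By positivity of $T$, the same holds with $t^b$ replaced by $\psi=\min(t^b,t^{b'})$, where $\frac12\le b\le b'\le1$. Iterating and summing gives
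$$\mathcal G(\psi w^{-z})\lesssim\psi w^{-z}+\mathcal G\psi. \tag{27}$$

If $b=b'>\beta$, then $\mathcal G\psi\lesssim t^b$, by the proof of Lemma 6.

If $b<\beta<b'$, then $\mathcal G\psi\lesssim t^\beta$. To see this, apply Proposition 4 to a smooth compactly supported majorant of $\mathbf 1_{[1,2]}(t)$. Since $\mathcal G\mathbf 1_{[1,2]}$ vanishes for $t<1$, this gives $\mathcal G\mathbf 1_{[1,2]}\lesssim t^\beta$. By scaling, $\mathcal G\mathbf 1_{[2^j,2^{j+1}]}\lesssim(2^{-j}t)^\beta$ for $j\in\mathbb Z$. Now sum over $j$ with weights $\psi(2^{j+1})$.

**Step 2: the second moment.** Let $V(t,x)=\mathbb ER(t,x)^2$ and $g_2=V-TV$. Both are continuous, by dominated convergence.

We have $V\lesssim t$. For $t\ge1$ this follows from (19), and for $t\le1$ from $|R|\le N(t)+Kt^\beta\|Z\|$. Hence $V=\mathcal Gg_2$ and $|g_2|\lesssim t$.

Write (16) as $R=\chi+R_1+R_2$. The variables $R_1,R_2$ are independent given $\mathcal F_1$, so
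$$|g_2|\le T(e^2)+\mathbb E\chi^2+2\,\mathbb E|\chi(R_1+R_2)|.$$
Applying (19), (25) and (26) for $t\ge1$, we conclude that for all $t$,
$$|g_2|\lesssim\min(t,t^{1/2})\,w^{-3/4}. \tag{28}$$
By Step 1, $V\lesssim t^\beta w^{-3/4}$.

Let $\psi_1=\min(t^{0.55},t^{0.9})w^{-7/8}$. By (28), the continuous function $g_2/\psi_1$ tends to zero outside compact subsets of $(0,\infty)\times(0,1)$. So for every $\varepsilon>0$ there is a smooth compactly supported $g_{2,\varepsilon}$ with $|g_2-g_{2,\varepsilon}|\le\varepsilon\psi_1$.

Proposition 4 applies to $g_{2,\varepsilon}$. Also $|K_\beta(g_2)-K_\beta(g_{2,\varepsilon})|\lesssim\varepsilon$, and $\limsup_{t\to\infty}t^{-\beta}\mathcal G\psi_1(t,x)\lesssim1$ by Step 1. Letting $\varepsilon\to0$ gives
$$t^{-\beta}V(t,x)\longrightarrow\sigma^2w(x)^{\beta/2},\qquad\sigma^2:=K_\beta(g_2)<\infty. \tag{29}$$

**Step 3: $\sigma>0$.** At time $t$, exactly $1+\widetilde C(t,x)$ unsplit boxes meet the query. Iterating (15) gives $Z(x)=\sum v_u^\beta Z^u(x_u)$, summed over these boxes. Given the history up to time $t$, these $Z^u$ are independent copies of $Z$.

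By Lemma 7(iii), $\operatorname{Var}Z(y)=c_0w(y)^\beta$ with $c_0>0$. Taking the conditional variance of $R(t,x)$ and applying Cauchy–Schwarz,
$$V(t,x)\ge c_0K^2t^{2\beta}\,\mathbb E\sum\big(v_u^\beta w(x_u)^{\beta/2}\big)^2\ge\frac{c_0K^2t^{2\beta}w(x)^\beta}{1+f(t,x)} .$$
Since $f(t,x)\sim Kt^\beta w(x)^{\beta/2}$, we get $\sigma^2\ge c_0K>0$.

**Step 4: a Lyapunov bound.** Let $F(t,x)=\mathbb E|R(t,x)|^{5/2}$ and $\psi_2=t^{5\beta/4}w^{-15/16}$. We claim that
$$F\le TF+c\,\psi_2. \tag{30}$$
For $t\le1$ this holds because $F\lesssim t$. For $t\ge1$, apply the elementary inequality
$$(z_0+z_1+z_2)^{5/2}\le\sum_i z_i^{5/2}+c\sum_{i\ne j}z_i^{3/2}z_j\qquad(z_i\ge0)$$
to $|\chi|,|R_1|,|R_2|$. By conditional independence, the mixed terms in $R_1,R_2$ have expectation $\lesssim T(V^{5/4})\lesssim\psi_2$. By Young's inequality, the terms involving $\chi$ have expectation $\lesssim1+TV\lesssim\psi_2$. This proves (30).

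On bounded time intervals $F\lesssim t$, so $T^kF\to0$ pointwise. Hence $F\lesssim\mathcal G\psi_2$, which is finite by Step 1. Since $\psi_2$ is homogeneous in $t$,
$$\sup_tt^{-5\beta/4}\,T^kF(t,x)\lesssim\varepsilon_k:=\sum_{j\ge k}T^j\psi_2(1,x)\xrightarrow[k\to\infty]{}0. \tag{31}$$

**Step 5: the limit.** Fix $k$ and let $t\to\infty$ in (17). By (25) and $\beta/2>1/4$,
$$t^{-\beta/2}R(t,x)=t^{-\beta/2}M_k+o_{\mathbb P}(1).$$
Given $\mathcal F_k$, the variable $t^{-\beta/2}M_k$ is a sum of independent centred variables $\xi_u$. By (25) and (29), its conditional variance $s_{k,t}^2$ tends almost surely to $\sigma^2Z_{\beta,k}(x)$.

Taylor's formula, as in the proof of Lyapunov's theorem, gives for real $\theta$
$$\Big|\mathbb E\big[e^{\mathrm i\theta\sum\xi_u}\mid\mathcal F_k\big]-e^{-\theta^2s_{k,t}^2/2}\Big|\le c_\theta\sum_u\mathbb E\big[|\xi_u|^{5/2}\mid\mathcal F_k\big].$$
By (31), the right side has expectation $O(\varepsilon_k)$, uniformly in $t$. Let $t\to\infty$ and then $k\to\infty$. For every bounded $\Upsilon$ measurable with respect to some $\mathcal F_j$, we obtain
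$$\mathbb E\big[\Upsilon e^{\mathrm i\theta t^{-\beta/2}R(t,x)}\big]\longrightarrow\mathbb E\big[\Upsilon e^{-\theta^2\sigma^2Z(x)/2}\big].$$
By $L^1$ approximation, this extends to bounded measurable functions $\Upsilon$ of $Z$. Hence
$$\big(t^{-\beta/2}R(t,x),\,Z\big)\xrightarrow{\ d\ }\big(\sigma\sqrt{Z(x)}\,\mathcal N,\,Z\big),$$
where $\mathcal N$ is standard normal and independent of $Z$.

Finally, put $t_\pm=n\pm n^{3/5}$. With probability tending to one, both $C_n(x)$ and $\widetilde C(n,x)$ lie between $\widetilde C(t_-,x)$ and $\widetilde C(t_+,x)$. By (25),
$$f(t_+,x)-f(t_-,x)=O\big(n^{\beta-2/5}+n^{1/4}\big)=o(n^{\beta/2}).$$
So $C_n(x)-\widetilde C(n,x)=o_{\mathbb P}(n^{\beta/2})$. Since $Z(x)>0$ almost surely, Theorem 2 follows. ∎
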